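\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theo}{\rm THEOREM}
\newtheorem{lem}{\rm LEMMA}
\newcommand{\pf}{\noindent{\sl Proof.} - }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\noindent Theory of Numbers/{\sl Th\'eorie des Nombres}

\begin{center}{\bf A pigeonhole proof of the Ball--Rivoal theorem\\
on odd zeta values.}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract -}
We give a short, self-contained proof that $1,\zeta(3),\ldots,\zeta(2s+1)$
span a $\Q$-vector space of dimension at least
$\frac1{150}\sqrt{s/\log s}$. This contains the Ball--Rivoal theorem and, up
to the constant, Fischler's improvement of it. The proof applies the
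pigeonhole principle and the maximum principle to the generating function of
the odd zeta values.\par}

\begin{center}{\bf Une preuve du th\'eor\`eme de Ball--Rivoal\\
par le principe des tiroirs.}\end{center}

{\footnotesize\noindent{\bf R\'esum\'e -}
Le principe des tiroirs et le principe du maximum, appliqu\'es \`a la fonction
g\'en\'eratrice des $\zeta(2i+1)$, permettent de minorer par
$\frac1{150}\sqrt{s/\log s}$ le rang sur $\Q$ de
$1,\zeta(3),\ldots,\zeta(2s+1)$. On retrouve ainsi le th\'eor\`eme de
Ball--Rivoal et, \`a la constante pr\`es, celui de Fischler.\par}

\bigskip
\noindent 1 - INTRODUCTION. -
The number $\zeta(3)$ is irrational by Ap\'ery's theorem [1], and so is
$\zeta(5)$ by a recent preprint of Fauzan [3]. For the odd zeta values taken
together, the basic result is the logarithmic lower bound of Rivoal [13] and
Ball--Rivoal [2] for
$$
\delta(s)=\dim_{\Q}\bigl(\Q+\Q\,\zeta(3)+\Q\,\zeta(5)+\cdots
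+\Q\,\zeta(2s+1)\bigr).
$$
We obtain their bound here as the second assertion of the following theorem.

\begin{theo}
For every integer $s\ge2$,
$$
\delta(s)\ge\frac1{150}\sqrt{\frac{s}{\log s}}.
$$
In particular, given $\varepsilon>0$, all sufficiently large $s$ satisfy
$\displaystyle\delta(s)\ge\frac{1-\varepsilon}{1+\log2}\,\log s$.
\end{theo}

The proof in [13] and [2] (see also the exposition [4]) starts from a
hypergeometric series whose symmetry cancels the even zeta values. It ends
with Nesterenko's criterion [11], for which shorter proofs are given in [8]
and [9]. That criterion needs a lower bound for the series as well as an upper
bound. To reach the constant $1+\log2$, one also uses a careful estimate of
the coefficients, the prime number theorem and the optimization of a
parameter. Lai [10] has improved the constant by refining this construction.
The arguments of [7] and [6] avoid the criterion, but they count irrational
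values and do not bound $\delta(s)$.

The order of magnitude $\sqrt{s/\log s}$ is due to Fischler [5], with a much
better constant than ours. He builds a non-explicit rational function by
Siegel's lemma, passes to a differential system for polylogarithms, and
applies a generalization of Shidlovsky's lemma. Thus only the proof of
Theorem~1 is new here.

\medskip
We work directly with the generating function
\begin{equation}\label{g}
g(t)=\sum_{k\ge1}\Bigl(\frac1{k-t}+\frac1{k+t}-\frac2k\Bigr)
=\sum_{k\ge1}\frac{2t^2}{k(k^2-t^2)},
\end{equation}
which equals $2\sum_{i\ge1}\zeta(2i+1)t^{2i}$ for $|t|<1$, so that even zeta
values never appear. It is meromorphic on $\C$. Its poles are the integers
$k\ne0$, and they are simple, with residue $-\sgn(k)$. By telescoping,
\begin{equation}\label{diff}
g(t+1)=g(t)-\frac1t-\frac1{t+1}.
\end{equation}
The pigeonhole principle will provide polynomials $A_p$ such that
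$$
F=\sum_p(A_p\,g)^{(p)}
$$
vanishes to high order at $1,\ldots,n$. By the maximum principle, the first
derivatives of $F$ at $1,\ldots,2n-1$ are then small linear forms in $1$ and
the odd zeta values. Eliminating $g$ between translates of $F$ shows that $1$
is a rational combination of these forms. This is all that the following
criterion requires.

\medskip
\noindent CRITERION.
{\it Let $\Lambda=\Z\theta_1\oplus\cdots\oplus\Z\theta_\delta$ be a subgroup
of $\R$ containing $1$, with the norm
$\|\sum x_i\theta_i\|=\max|x_i|$. Let $K\ge1$. If $1$ is a $\Q$-linear
combination of elements $\xi\in\Lambda$ satisfying $\|\xi\|\le K$ and
$|\xi|\le\eta$, then}
$$
1\le\delta\cdot\delta!\,\|1\|\,K^{\delta-1}\eta .
$$
Indeed, write $1=y_1\xi_1+\cdots+y_e\xi_e$ with the $\xi_i$ linearly
independent over $\Q$, so that $e\le\delta$. In coordinates, this is a system
of rank $e$ in the $y_i$, with integer coefficients. Cramer's rule, applied to
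$e$ independent equations, gives $|y_i|\le e!\,\|1\|K^{e-1}$, and the
inequality follows.

\medskip
The proof uses no hypergeometric series, no exact asymptotics and no geometry
of numbers. It needs neither Nesterenko's criterion, nor the prime number
theorem, nor Shidlovsky's lemma. Crude upper bounds suffice throughout, and no
result from the references is assumed.

Several ideas are borrowed from Fischler [5]: the use of a non-explicit
construction and of derivatives, the small common multiple of products of
distinct integers in Lemma~1 ([5], \S3.3), and the above weak form of Siegel's
criterion (compare [5], \S2.2). Forcing zeros and then applying the maximum
principle is the classical method of Gelfond and Schneider. Lemma~3 is a
difference analogue, in the manner of Casorati, of the Wronskian arguments of
Siegel and Shidlovsky. Pr\'evost [12] had already approached $\zeta(2)$ and
$\zeta(3)$ through the shift variable of the Hurwitz zeta function. What
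appears to be new is the auxiliary function $F$, together with the observation
that its zero estimate reduces to linear algebra.

\bigskip
\noindent 2 - AUXILIARY RESULTS. -
Fix $s\ge32$ and put $h=\lfloor s/16\rfloor-1$, so that $h\ge1$ and
$16(h+1)\le s<48h$. The group
$$
\Lambda=\Z+\Z\,\zeta(3)+\Z\,\zeta(5)+\cdots+\Z\,\zeta(2s+1)
$$
is free of rank $\delta=\delta(s)$, and it contains $g^{(i)}(0)$ for
$0\le i\le2s$. We fix a basis of $\Lambda$, hence a norm $\|\cdot\|$. Let
$n>h$ be an integer, which will tend to infinity. The constants in $O(\cdot)$
depend only on $s$ and on this basis. With $d_m=\lcm(1,\ldots,m)$ and $d_0=1$,
set
$$
N=16n,\qquad D=\prod_{k=1}^{2s}d_{\lfloor N/k\rfloor},\qquad H=s^{5N}.
$$

We recall why Chebyshev's bound $d_m\le4^m$ holds. Let $m\ge2$ and
$k=\lceil m/2\rceil$. A prime has at most one power in $(k,m]$, and if it has
one, it divides $\binom mk$. Hence $d_m\le\binom mk d_k\le4^{m-k}d_k$, and
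induction applies. It follows that $D\le4^{N(1+\log 2s)}$ and, since $s\ge32$,
\begin{equation}\label{D}
D^2e^N\le s^{9N/2}.
\end{equation}
The integer $D$ will clear all our denominators. A polynomial $P$ is called
integer-valued if $P(\Z)\subset\Z$.

\begin{lem}
Let $P$ be integer-valued of degree $\le N$. Then $D\,P^{(i)}(0)\in\Z$ for
$0\le i\le2s$. If $P$ vanishes at an integer $l$, then $D\,P(t)/(t-l)$ is
integer-valued.
\end{lem}
\pf Any product of at most $2s$ distinct integers from $[1,N]$ divides $D$.
Indeed, a prime power $q$ divides at most $\min(2s,\lfloor N/q\rfloor)$ of
these integers, and it divides exactly that many of the factors
$d_{\lfloor N/k\rfloor}$ of $D$. The first assertion follows, because by
Newton's interpolation formula $P$ is a $\Z$-linear combination of the
polynomials
$$
\binom{t-1}{m}=(-1)^m\prod_{k=1}^m\Bigl(1-\frac tk\Bigr),\qquad0\le m\le N.
$$
If $P(l)=0$, then $P$ is a $\Z$-linear combination of the polynomials
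$\binom{t-l}{m}=\frac{t-l}{m}\binom{t-l-1}{m-1}$ with $1\le m\le N$, and each
such $m$ divides $D$.\eop

To cancel the poles of $g$ in a large disc, we multiply it by the
integer-valued polynomials
$$
W_m(t)=\binom{t+m}{2m+1}=\frac1{(2m+1)!}\prod_{k=-m}^{m}(t+k),
\qquad7n\le m<8n,
$$
whose degrees are distinct and less than $N$. For $0\le j<2n$, equation
\eqref{diff} gives
\begin{equation}\label{shift}
(W_m\,g)(t+j)=W_m(t+j)\,g(t)-\sum_{k=0}^{j-1}
\Bigl(\frac{W_m(t+j)}{t+k}+\frac{W_m(t+j)}{t+k+1}\Bigr).
\end{equation}
Since $j\le m$, each quotient in this sum is a polynomial. Our function $F$
will be a combination of the $hn$ functions
$$
f_{m,p}=D^2\,(W_m\,g)^{(p)},\qquad7n\le m<8n,\quad0\le p<h,
$$
which are holomorphic for $|t|<7n+1$. Let $I$ be the set of pairs of integers
$(i,j)$ with $0\le i<s$ and $1\le j<2n$.

\begin{lem}
If $n$ is large enough, every $f=f_{m,p}$ satisfies $|f(t)|\le H/(hn)$ for
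$|t|\le7n$. Moreover, $f^{(i)}(j)\in\Lambda$ and $\|f^{(i)}(j)\|\le H/(hn)$
for $(i,j)\in I$.
\end{lem}
\pf On the circle $|t|=7n+\frac12$ we have $|k^2-t^2|\ge k/2$ for all $k\ge1$,
so $g(t)=O(n^2)$ by \eqref{g}. On the same circle,
$|W_m(t)|\le N^{2m+1}/(2m+1)!\le e^N$. The maximum principle and Cauchy's
inequality give $f(t)=O(n^2D^2e^N)$ for $|t|\le7n$.

Now let $P$ be either $W_m(t+j)$ or one of the $2j$ quotients in
\eqref{shift}. By Lemma~1, $DP$ is integer-valued, so $D^2P^{(\nu)}(0)\in\Z$
for $\nu\le2s$. Also $(2m+1)!\,P$ is a product of at most $2m+1$ factors $t+k$
with $1+|k|\le N$. The coefficients of $P$ are therefore at most
$N^{2m+1}/(2m+1)!\le e^N$ in absolute value. Differentiate \eqref{shift}
$i+p\le2s$ times at $t=0$ and multiply by $D^2$. This expresses $f^{(i)}(j)$
as a combination of $1,g(0),\ldots,g^{(2s)}(0)\in\Lambda$ with integer
coefficients of size $O(nD^2e^N)$.

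By \eqref{D}, both bounds are $o(H/n)$ as $n\to\infty$.\eop

The last lemma supplies the hypothesis of the criterion, whichever
combination the pigeonhole principle produces.

\begin{lem}
Let $F=\sum x_{m,p}f_{m,p}$ with integers $x_{m,p}$ not all zero. Then $1$ is
a $\Q$-linear combination of the numbers $F^{(i)}(j)$, $(i,j)\in I$.
\end{lem}
\pf The $W_m$ are linearly independent, so $F=\sum_{p=0}^q(A_p\,g)^{(p)}$ with
$q<h$, $A_p\in\Q[t]$ and $A_q\ne0$. By Leibniz's rule,
$F=\sum_{p=0}^qB_p\,g^{(p)}$, where the $B_p\in\Q[t]$ have degree $<N$ and
$B_q=A_q\ne0$. Differentiating \eqref{shift} gives, for $0\le l\le h$,
\begin{equation}\label{Fshift}
F(t+l)=\sum_{p=0}^qB_p(t+l)\,g^{(p)}(t)+Q_l(t),
\qquad Q_l\in\Q[t],\quad\deg Q_l<N.
\end{equation}
Let $E$ be the $\Q$-span of the $B_p$, and let $r\le h$ be its dimension.
There exist $c_0,\ldots,c_r\in\Q[t]$ of degree $\le rN$, not all zero, such
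that
\begin{equation}\label{kill}
\sum_{l=0}^rc_l(t)\,B(t+l)=0\qquad\text{for all }B\in E.
\end{equation}
Indeed, this amounts to $r\bigl((r+1)N+1\bigr)$ homogeneous linear equations
in $(r+1)(rN+1)$ unknowns, which is one unknown more. By \eqref{Fshift} and
\eqref{kill}, the function
$$
R(t)=\sum_{l=0}^rc_l(t)\,F(t+l)=\sum_{l=0}^rc_l(t)\,Q_l(t)
$$
is a polynomial over $\Q$ of degree less than $(h+1)N\le sn$.

If $R\ne0$, it cannot vanish to order $s$ at each of $1,\ldots,n$. So some
$R^{(i)}(j)$ with $i<s$ and $1\le j\le n$ is a non-zero rational number. By
Leibniz's rule, it is a $\Q$-linear combination of the $F^{(\nu)}(j+l)$ with
$\nu\le i$ and $0\le l\le r$. As $j+l\le n+h<2n$, the lemma follows.

It remains to exclude $R=0$. In that case, consider the recurrence
$$
\sum_{l=0}^rc_l(t+k)\,u_{k+l}=0\qquad(k\in\Z)
$$
for sequences with values in the field $\C((t))$ of Laurent series. One
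solution is $u_k=F(t+k)$. Each coefficient $c_l(t+k)$ is either zero for all
$k$ or invertible for all $k$. Hence $r$ consecutive terms determine a
solution, and the solutions form a space of dimension $\le r$ over $\C((t))$.
Let $B$ run through a basis of $E$ with distinct degrees. By \eqref{kill}, the
$r$ sequences $u_k=B(t+k)$ are solutions. They are independent, being
polynomials in $k$ of distinct degrees, so they span all solutions.

Thus $F(t+k)$ is a polynomial in $k$ with coefficients in $\C((t))$. Its
coefficient of $t^{-q-1}$ is then a polynomial function of $k\in\Z$. But the
residues of $g$ show that this coefficient is
$$
(-1)^{q+1}\,q!\,\sgn(k)\,B_q(k).
$$
Since $B_q\ne0$, no polynomial agrees with $B_q$ at all positive integers and
with $-B_q$ at all negative ones. Hence $R\ne0$.\eop

\medskip
\noindent 3 - PROOF OF THEOREM 1. -
For $s<32$ the bound follows from $\delta(s)\ge1$. Let $s\ge32$, keep the
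notation of Section~2 with $n$ large, and put $b=\lfloor h/(2\delta)\rfloor$.

There are $(2H+1)^{hn}$ families of integers $x_{m,p}\in[0,2H]$. To each we
attach the list of the $bn$ derivatives of orders $0,\ldots,b-1$ of
$\sum x_{m,p}f_{m,p}$ at the points $1,\ldots,n$. By Lemma~2, these are
elements of $\Lambda$ of norm $\le2H^2$. The number of possible lists is
therefore at most
$$
(4H^2+1)^{\delta bn}\le(4H^2+1)^{hn/2}<(2H+1)^{hn}.
$$
So two families have the same list. Their difference gives a function
$F=\sum x_{m,p}f_{m,p}$, with integers $|x_{m,p}|\le2H$ not all zero, which
vanishes to order at least $b$ at $1,\ldots,n$. By Lemma~2 again,
$|F(t)|\le2H^2$ for $|t|\le7n$, and $\|F^{(i)}(j)\|\le2H^2$ for $(i,j)\in I$.

The maximum principle, applied to $F(t)/\prod_{j=1}^n(t-j)^b$ on the disc
$|t|\le7n$, yields
$$
|F(t)|\le2H^2\Bigl(\frac{3n}{6n}\Bigr)^{bn}=2H^2\,2^{-bn}
\qquad\text{for }|t|\le2n.
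$$
Cauchy's inequality on circles of radius $1$ then gives
$|F^{(i)}(j)|\le2\,s!\,H^2\,2^{-bn}$ for $(i,j)\in I$. By Lemma~3, the
criterion applies to these numbers with $K=2H^2$, and it gives
$$
2^{bn}=O\bigl(H^{2\delta}\bigr)=O\bigl(s^{160\,\delta n}\bigr).
$$
Letting $n\to\infty$, we obtain $b\le160\,\delta\log_2s$. Consequently
$$
s<48h<96\,\delta\,(b+1)\le96\cdot161\;\delta^2\log_2s
<150^2\,\delta^2\log s.
$$
This is the first assertion of Theorem~1. The second follows because
$\log s=o\bigl(\sqrt{s/\log s}\,\bigr)$.\eop

\bigskip
\centerline{\bf References}
\medskip
{\small
\noindent
$[1]$ R. Ap\'ery, \textit{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$},
Ast\'erisque \textbf{61}, 11--13 (1979).\\
$[2]$ K. Ball and T. Rivoal, \textit{Irrationalit\'e d'une infinit\'e de
valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math.
\textbf{146}, 193--207 (2001).\\
$[3]$ A. Fauzan, \textit{$\zeta(5)$ is irrational}, preprint,
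doi:10.5281/zenodo.22826419 (2026).\\
$[4]$ S. Fischler, \textit{Irrationalit\'e de valeurs de z\^eta}, S\'eminaire
Bourbaki, expos\'e 910, Ast\'erisque \textbf{294}, 27--62 (2004).\\
$[5]$ S. Fischler, \textit{Linear independence of odd zeta values using
Siegel's lemma}, arXiv:2109.10136.\\
$[6]$ S. Fischler, L. Lai, J. Sprang and W. Zudilin, \textit{Many more odd
zeta values are irrational}, arXiv:2611.16156.\\
$[7]$ S. Fischler, J. Sprang and W. Zudilin, \textit{Many odd zeta values are
irrational}, Compositio Math. \textbf{155}, 938--952 (2019).\\
$[8]$ S. Fischler and W. Zudilin, \textit{A refinement of Nesterenko's linear
independence criterion with applications to zeta values}, Math. Ann.
\textbf{347}, 739--763 (2010).\\
$[9]$ O.N. German and N.G. Moshchevitin, \textit{On transference principle and
Nesterenko's linear independence criterion}, arXiv:2103.12113.\\
$[10]$ L. Lai, \textit{Small improvements to the Ball--Rivoal theorem and its
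$p$-adic variant}, arXiv:2407.14236.\\
$[11]$ Yu.V. Nesterenko, \textit{On the linear independence of numbers}, Mosc.
Univ. Math. Bull. \textbf{40}, no.~1, 69--74 (1985).\\
$[12]$ M. Pr\'evost, \textit{A new proof of the irrationality of $\zeta(2)$
and $\zeta(3)$ using Pad\'e approximants}, J. Comput. Appl. Math. \textbf{67},
219--235 (1996).\\
$[13]$ T. Rivoal, \textit{La fonction z\^eta de Riemann prend une infinit\'e
de valeurs irrationnelles aux entiers impairs}, C. R. Acad. Sci. Paris
S\'er.~I Math. \textbf{331}, 267--270 (2000).\par}

\end{document}
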